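\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[]{The Wasserstein Distance between an Arbitrary Kronecker Sequence and the Lebesgue Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kronecker sequence, Wasserstein distance, best approximation, integration error.}

\begin{abstract}
We study the cost of transporting the empirical measure $\mu_N$ of the points $\alpha,2\alpha,\dots,N\alpha\in\T^d$ to the Lebesgue measure, with no assumption on $\alpha$ or $N$. Let $c_j=|\widehat{\mu_N}(k_j)|/|k_j|$, where $k_j$ runs through the first $O(\log N)$ best approximation vectors of $\alpha$. We prove
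$$W_p(\mu_N,dx)\asymp_{p,d}\|c\|_{\ell^2}\quad(p<\infty),\qquad \frac{\|c\|_{\ell^1}}{\log\log(10N)}\lesssim_d W_\infty(\mu_N,dx)\lesssim_d\|c\|_{\ell^1},$$
and show that the iterated logarithm cannot be replaced by a constant when $d=2$. For $d\geq2$ and any $1\le p\le\infty$, it follows that the optimal rate $N^{-1/d}$ holds for all $N$ exactly when $\alpha$ is badly approximable. This answers a question of Brown and Steinerberger and removes the logarithm from the $W_\infty$ bound of Borda and Giannoni. We also obtain a zero-one law for typical $\alpha$ and a sharp integration bound.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}
This paper concerns the regularity of the Kronecker sequence $(n\alpha)_{n\ge1}$ in $\T^d=\R^d/\Z^d$. We ask how far the mass of
$$\mu_N=\frac1N\sum_{n=1}^N\delta_{n\alpha}$$
has to travel in order to become uniform. A volume count shows that no set of $N$ points can do better than a constant times $N^{-1/d}$. Brown and Steinerberger \cite{BS} proved that badly approximable vectors achieve this rate in the mean square sense when $d\geq2$. Three questions remain.
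\begin{enumerate}
\item Can the transport be arranged so that \emph{no} mass moves further than a constant times $N^{-1/d}$?
\item Is the Diophantine hypothesis needed?
\item What is the cost for an arbitrary $\alpha$ and an arbitrary $N$?
\end{enumerate}
The answer to the first two is yes. We deduce this from two-sided estimates for the third.

\subsection{Setup.}
For $1\le p\le\infty$, the distance $W_p(\mu,\nu)$ is the infimum of the $L^p(\pi)$ norm of the toral distance over all couplings $\pi$ of $\mu$ and $\nu$. We abbreviate $W_p=W_p(\mu_N,dx)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the distance to the nearest integer. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d$ and on any indicated subscripts. The vector $\alpha$ is badly approximable if $\|\ip k\alpha\|\gtrsim_\alpha|k|^{-d}$ for all nonzero $k\in\Z^d$. By Khintchine's transference principle, this agrees with the definition in \cite{BS}.

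The \emph{best approximation vectors} $k_j\in\Z^d$ are defined as follows, with
$$K_j=|k_j|,\qquad h_j=\|\ip{k_j}\alpha\|.$$
The vector $k_1$ minimizes $\|\ip k\alpha\|$ over $|k|=1$. Given $k_j$, let $K_{j+1}$ be the least norm of a nonzero $k$ with $\|\ip k\alpha\|<h_j$, and let $k_{j+1}$ minimize $\|\ip k\alpha\|$ among the vectors of that norm. Ties are broken arbitrarily. We stop at the first index $J$ with $h_J\le1/(2N)$. Thus $K_J$ equals
$$R=R_N=\min\{|k|:\ k\neq0,\ \|\ip k\alpha\|\le1/(2N)\},$$
and $R\lesssim N^{1/d}$ by Dirichlet's theorem. Finally, put
$$c_j=\frac{|\widehat{\mu_N}(k_j)|}{K_j}=\frac{|\sin(\pi Nh_j)|}{NK_j\sin(\pi h_j)}\qquad(1\le j\le J),$$
with $c_J=1/K_J$ if $h_J=0$. Note that $c_J\asymp1/R$. We write $\|c\|_q$ for the $\ell^q$ norm of $(c_1,\dots,c_J)$.

\subsection{Existing Results in One Dimension.}
On the circle, $W_p$ is comparable to the periodic $L^p$ discrepancy \cite{graham}.

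\begin{theorem}[Steinerberger \cite{stein0}, Graham \cite{graham}]
Let $d=1$. If $\alpha$ is badly approximable, then $W_2\lesssim_\alpha N^{-1}\sqrt{\log(2N)}$. For every sequence in $\T$, we have $W_1\gtrsim N^{-1}\sqrt{\log N}$ for infinitely many $N$.
\end{theorem}

The discrepancy of a general rotation can be described through continued fractions, see \cite{DT}. Our results include $d=1$, but their interest lies in $d\geq2$.

\subsection{Existing Results in Higher Dimensions.}
The following bounds are the closest to this paper. The case $p=2$ is \cite[Theorem 5]{BS}; the others were derived in \cite{BG} from the smoothing inequalities of Borda and Cuenin \cite{BC}.

\begin{theorem}[Brown \& Steinerberger \cite{BS}, Borda \& Giannoni \cite{BG}]
Let $d\ge2$ and let $\alpha$ be badly approximable. Then, for $p<\infty$ and $N\geq2$,
$$W_p\lesssim_\alpha p^{\frac{d+1}{2d}}N^{-1/d}\qquad\mbox{and}\qquad W_\infty\lesssim_\alpha(\log N)^{\frac{d+1}{2d}}N^{-1/d}.$$
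\end{theorem}

Whether the logarithm is needed is left open in \cite{BG}. That paper also gives upper bounds under more general Diophantine conditions. For almost every $\alpha$ they read
\begin{align*}
W_p&\lesssim_{\alpha,p,\varepsilon}(\log N)^{\frac1d}(\log\log N)^{\frac1d+\varepsilon}N^{-1/d}\qquad(p<\infty),\\
W_\infty&\lesssim_{\alpha,\varepsilon}(\log N)^{\frac{d+1}{2d}}(\log\log N)^{\frac2d+\varepsilon}N^{-1/d}.
\end{align*}
Gw\'o\'zd\'z \cite{G} obtained $W_\infty\lesssim N^{-1/d}$ for a different sequence, a dyadic digital one.

\section{Main Results}
\subsection{Arbitrary Kronecker sequences.}
The transport cost is governed by the $J\lesssim\log(2N)$ numbers $c_j$.

\begin{theorem}\label{main}
For all $d\ge1$, $\alpha\in\R^d$, $N\geq1$ and $1\le p<\infty$,
$$\boxed{\ \|c\|_2\lesssim W_1\le W_p\lesssim\sqrt p\,\|c\|_2\qquad\mbox{and}\qquad\frac{\|c\|_1}{\log\log(10N)}\lesssim W_\infty\lesssim\|c\|_1.\ }$$
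\end{theorem}

The constants depend only on $d$. We point out three consequences.
\begin{enumerate}
\item On Kronecker sequences all $W_p$ with $p<\infty$ are equivalent, uniformly in $\alpha$ and $N$. Moreover, $W_\infty\lesssim\sqrt{\log(2N)}\,W_1$.
\item The heat kernel bound for $W_2$ in \cite[\S1.4]{BS} is sharp up to constants for every $\alpha$ and $N$ (see \S\ref{upper}).
\item There is a simpler form that only involves the numbers $R_n$ (see \S\ref{dio}):
\begin{equation}\label{avg}
\frac1{R_N}\lesssim W_1\le W_\infty\lesssim\frac1N\sum_{n=1}^N\frac1{R_n}.
\end{equation}
\end{enumerate}
The proof does not sum Fourier coefficients in absolute value. We split the frequencies into blocks adapted to the planes spanned by consecutive best approximations. On each block we replace the $N$ points by a shorter orbit, and then bound this orbit by a trace inequality.

\subsection{Badly approximable vectors.}
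The case $\omega=d$ of the next result answers the question in \cite[\S2.2]{BS} and the one in \cite{BG}.

\begin{theorem}\label{bad}
Let $\omega>1$ and $1\le p\le\infty$. Then $\sup_NN^{1/\omega}W_p<\infty$ if and only if $\inf_{k\neq0}|k|^\omega\|\ip k\alpha\|>0$. In particular, for $d\geq2$,
$$W_p\lesssim_\alpha N^{-1/d}\mbox{ for all }N\quad\Longleftrightarrow\quad\alpha\mbox{ is badly approximable.}$$
\end{theorem}

Necessity is elementary. The substance is sufficiency for $p=\infty$.

\subsection{Typical vectors.}
For almost every $\alpha$, the same criterion applies to all $p$.

\begin{theorem}\label{metric}
Let $d\ge2$ and let $g:[1,\infty)\to[1,\infty)$ be nondecreasing. For almost every $\alpha$ and all $1\le p\le\infty$,
$$\limsup_{N\to\infty}\Big(\frac N{g(N)}\Big)^{1/d}W_p<\infty\quad\Longleftrightarrow\quad\sum_{n=1}^\infty\frac1{ng(n)}<\infty.$$
Moreover, $\int_{\T^d}W_\infty\,d\alpha\lesssim N^{-1/d}$.
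\end{theorem}

Thus the almost everywhere bound of \cite{BG} for finite $p$ extends to $p=\infty$, and it fails with $\varepsilon=0$ even for $p=1$.

\subsection{Integration.}
It is asked in \cite[\S2.4]{BS} whether $\|\nabla f\|_{L^2}$ can be replaced by $\|\nabla f\|_{L^1}$ in their integration bound for Kronecker sequences. It can, and $f$ need not be periodic. Let $x_n\in[0,1)^d$ represent $n\alpha$, and let $L^{d,1}$ be the Lorentz space.

\begin{theorem}\label{integ}
Let $d\ge2$ and let $\alpha$ be badly approximable. For all $f\in C^1([0,1]^d)$,
$$\Big|\int_{[0,1]^d}f\,dx-\frac1N\sum_{n=1}^Nf(x_n)\Big|\lesssim_\alpha\frac{\|\nabla f\|_{L^{d,1}}}{N^{1/d}}\lesssim\frac{\|\nabla f\|_{L^\infty}^{(d-1)/d}\|\nabla f\|_{L^1}^{1/d}}{N^{1/d}}.$$
\end{theorem}

The exponents are optimal by the example in \cite[\S3.4]{BS}. The passage from a $W_\infty$ bound on the cube to such estimates is due to Steinerberger \cite{steinKR} and, for $L^{d,1}$, Santambrogio \cite{santa}. The new input is Theorem \ref{bad}.

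\subsection{The Case $p=\infty$.}
In view of Theorem \ref{main}, one might expect $W_\infty$ to be comparable to $\|c\|_2$ or to $\|c\|_1$. Neither is true in general.

\begin{theorem}\label{examples}
\emph{(a)} For each $d\ge2$ there are pairs $(\alpha,N)$ with $N\to\infty$ and
$W_\infty\asymp\|c\|_1\asymp\sqrt{\log N}\,\|c\|_2$.

\emph{(b)} For $d=2$, we have $\inf_{\alpha,N}W_\infty/\|c\|_1=0$.
\end{theorem}

The example in (b) exploits the directions of the vectors $k_j$, which $c$ does not record. For arbitrary $\alpha$ we have determined $W_\infty$ only up to the factor $\log\log(10N)$, and we do not know the smallest function that can replace it.

\section{Proofs}
\subsection{Transport and vector fields.}
Fix a smooth even probability density $\varrho$ supported in the ball of radius $1/10$ in $\R^d$, and put $\varrho_r=r^{-d}\varrho(\cdot/r)$. Then $\widehat\varrho(\xi)\geq1/2$ for $|\xi|\le1$. The following lemma is standard; compare \cite{DM,ST}.

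\begin{lemma}\label{transport}
Let $\sigma$ be a bounded probability density on $\T^d$.
\begin{enumerate}
\item If $\sigma-1=\dv F$ and $\sigma*\varrho_r\ge1/2$, then $W_p(\sigma,dx)\le r+2\|F\|_{L^p}$ for $1\le p\le\infty$.
\item If $\sigma-1=\dv F$, then $W_\infty(\sigma,dx)\lesssim\|F\|_{L^\infty}$.
\item For smooth $f$, we have $|\int f(\sigma-1)|\lesssim\|\sigma\|_{L^\infty}W_\infty(\sigma,dx)\|\nabla f\|_{L^1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convolution with $\varrho_r$ moves mass by at most $r$. The densities $\sigma_t=1-t+t\,\sigma*\varrho_r\geq1/2$ are transported by the smooth field $-(F*\varrho_r)/\sigma_t$, whose $L^p(\sigma_t)$ norm is at most $2\|F\|_{L^p}$. This proves (1). For (2), use $|\sigma*\varrho_r-1|\lesssim\|F\|_{L^\infty}/r$ and take $r=C\|F\|_{L^\infty}$. For (3), let $r=W_\infty(\sigma,dx)$ and $\tilde f=f*\varrho_r$. Then $\|f-\tilde f\|_{L^1}\le r\|\nabla f\|_{L^1}$, while an optimal coupling gives
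$$\Big|\int\tilde f(\sigma-1)\Big|\le r\int\sup_{|y|\le r}|\nabla\tilde f(x+y)|\,dx\lesssim r\|\nabla f\|_{L^1}.\qedhere$$
\end{proof}

\subsection{The geometry of best approximations.}
Consider the lattice
$$\Lambda=\{(k,\ip k\alpha-l):k\in\Z^d,\ l\in\Z\}\subset\R^d\times\R.$$
We call $\eta$ the height of $w=(k,\eta)$. After changing signs, $w_j=(k_j,h_j)\in\Lambda$. Let $\cB(K,h)=\{|k|\le K,\ |\eta|\le h\}$, and let $\cN(K,h)$ be the number of points of $\Lambda$ in this box. The \emph{rank} of the box is the dimension of their span. By construction, for $j<J$,
\begin{equation}\label{empty}
\mbox{the interior of }\cB(K_{j+1},h_j)\mbox{ contains no nonzero point of }\Lambda.
\end{equation}
For $j<J$, put $D_j=K_{j+1}h_j$ and let $\Pi_j$ be the plane spanned by $w_j$ and $w_{j+1}$. A \emph{run} is a maximal interval $[s,t]\subset[1,J-1]$ of indices with $\Pi_s=\dots=\Pi_t$. Within a run we write $D=D_t$. Facts such as (1) and (4) below are classical, cf.\ \cite{lag}.

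\begin{lemma}\label{geom}
\begin{enumerate}
\item Each interval $[K,2K]$ contains $O(1)$ of the $K_j$. Hence $J\lesssim\log(2N)$ and $K_i\lesssim\lambda^{j-i}K_j$ for $i\le j$, where $\lambda=\lambda(d)<1$.
\item $\cN(K_{j+1},h)\lesssim h/h_j$ for $j<J$ and $h\geq h_j$. Also, $\cN(R,h)\lesssim Nh$ for $h\geq1/(2N)$.
\item If $\cB(K,h)$ has rank at least $m$, then $\cN(K',h)\gtrsim(K'/K)^{m-1}\cN(K,h)$ for $K'\ge K$.
\item The vectors $w_j,w_{j+1}$ form a basis of $\Lambda\cap\Pi_j$, and $D_j\asymp D$ throughout a run.
\item A run ending at $t\le J-2$ has $1/D\lesssim NK_{t+2}/R^2$. The sum of $1/D$ over all runs is $O(N/R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $2\le i<j$, the height of $w_i-w_j$ lies in $(0,h_{i-1})$, so $|k_i-k_j|\geq K_i$ by \eqref{empty}. This also holds for $i=1$. Now compare volumes.

(2) Cover the box by $O(h/h_j)$ pieces so small that, by \eqref{empty}, each contains at most one lattice point. The second bound follows in the same way from the definition of $R$.

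(3) Let $U$ be the span of the lattice points in $\cB(K,h)$, let $r=\dim U$, and let $\Delta$ be the covolume of $\Lambda\cap U$. Put $C=U\cap\cB(K,h)$ and $C'=U\cap\cB(K',h)$. The lattice $\Lambda\cap U$ has a fundamental domain inside $rC$, so $\cN(K,h)\lesssim\vol(C)/\Delta$. Some translate of $C'/2$ contains at least $\vol(C'/2)/\Delta$ lattice points, and taking differences gives $\cN(K',h)\gtrsim\vol(C')/\Delta$. With $\tau=K'/K$, we have $C'\supset\tau(C\cap\{|\eta|\le h/\tau\})$. By Brunn's theorem, the volume of the slice of $C$ at height $\eta$ is nonincreasing in $|\eta|$. Hence $\vol(C')\geq\tau^{r-1}\vol(C)$.

(4) A nonzero lattice point $xw_j+yw_{j+1}$ with $|x|,|y|\le1/2$ would contradict \eqref{empty}, so we have a basis. The vector
$$V_j=h_jk_{j+1}-h_{j+1}k_j$$
is an alternating bilinear function of this basis, so it is constant up to sign along a run. It suffices to show $|V_j|\asymp D_j$. Write $V_j=h_j(k_{j+1}-\beta k_j)$ with $0\le\beta<1$. Clearly $|V_j|\le2D_j$, and $|V_j|\geq D_j/2$ if $\beta\le1/2$. If $\beta>1/2$, then \eqref{empty} applied to $w_j-w_{j+1}$ gives $|k_{j+1}-k_j|\geq K_{j+1}$, and again $|V_j|\geq D_j/2$.

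(5) If $t\le J-2$, then $w_{t+2}\notin\Pi_t$. So $\cB(K_{t+1},h_t)$ has rank at least $2$ and $\cB(K_{t+2},h_t)$ has rank at least $3$. By (3) and (2),
$$1\le\cN(K_{t+1},h_t)\lesssim\frac{K_{t+1}}{K_{t+2}}\Big(\frac{K_{t+2}}R\Big)^2Nh_t=D\,\frac{NK_{t+2}}{R^2}.$$
Sum these bounds using (1). The last run has $1/D=1/(Rh_{J-1})\le2N/R$.
\end{proof}

\subsection{The estimate on one block.}
For $w=(k,\eta)\in\Lambda$, put $\theta(w)=\|N\eta\|$ and $\theta_j=\theta(w_j)$. The function $\theta$ is even and subadditive. Summing a geometric series gives
\begin{equation}\label{theta}
|\widehat{\mu_N}(k)|\asymp\frac{\theta(w)}{N|\eta|}\quad\mbox{if }0<|\eta|\le\tfrac12,\qquad\qquad\theta_j\lesssim Nc_jK_jh_j.
\end{equation}
Let $\varepsilon_0=\varepsilon_0(d)>0$ be a small constant, fixed in Step 1 below. In a run $[s,t]$, call an index $m\in(s,t]$ \emph{active} if $ND(c_m+c_{m+1})>\varepsilon_0$. Cut each run into \emph{blocks} $b=[i,j]$ by starting a new block at every active index, and put
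$$A_b=c_i+\frac1{ND}.$$
If $i$ is active, then $A_b\lesssim c_i+c_{i+1}$. Otherwise $b$ is the first block of its run, and Lemma \ref{geom}(5) applies. Since $1/R\lesssim c_J$, we obtain
\begin{equation}\label{Ab}
\|(A_b)_b\|_q\lesssim\|c\|_q\qquad(q=1,2,\infty).
\end{equation}

We need a sampling inequality. Fix an even Schwartz function $\varphi\geq0$ on $\R$, positive on $[-1,1]$, with $\int\varphi=1$ and $\widehat\varphi$ supported in $(-1,1)$. Fix an even $\Gamma\asymp(1+|x|)^{-d-1}$ on $\R^d$ with $\widehat\Gamma$ supported in the unit ball; it can be obtained by convolving $(1+|x|)^{-d-1}$ with a nonnegative band-limited Schwartz function. Let $G_K$ be the periodization of $K^d\Gamma(Kx)$. Poisson summation gives
$$\sum_{m\in\Z}\varphi(m/M)G_K(x-m\alpha)=M\sum_{(k,\eta)\in\Lambda}\widehat\varphi(M\eta)\widehat\Gamma(k/K)e^{2\pi i\ip kx}.$$
Hence, for any interval $I$ of at most $M$ consecutive integers,
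\begin{equation}\label{sample}
\sum_{m\in I}G_K(x-m\alpha)\lesssim M\,\cN(K,1/M).
\end{equation}
A function $g$ with spectrum in $|k|\le K$ is reproduced by a Schwartz kernel at scale $1/K$, so $|g|\lesssim|g|*G_K$.

The next lemma is the heart of the paper.

\begin{lemma}\label{block}
Let $b=[i,j]$ be a block and let $g$ be a trigonometric polynomial with spectrum in $0<|k|<K_{j+1}$. Then
$$\Big|\int g\,d\mu_N\Big|\lesssim A_b\big(\|\nabla g\|_{L^1}+K_i\|g\|_{L^1}\big).$$
\end{lemma}

\begin{proof}
\emph{Step 1: a shorter orbit.} We find $n\in\Z$ and $z\in\R^d$ with
\begin{equation}\label{short}
N\alpha\equiv n\alpha+z\pmod{\Z^d},\qquad|z|\lesssim\frac1{K_{j+1}},\qquad|n|\lesssim\frac1{h_i},\qquad\frac{|n|}{K_i}\lesssim NA_b.
\end{equation}
The dual lattice is $\Lambda^*=\{(z,n):n\in\Z,\ z+n\alpha\in\Z^d\}$. Give $\R^d\times\R$ the norm $K_{j+1}|z|+h_j|n|$, which is polar to $\cB(K_{j+1},h_j)$. We use Mahler's transference theorem \cite[Ch.\ V, VIII]{cas}: if a symmetric convex body has no nonzero lattice point in its interior, then the dual lattice has a basis of polar norm $O(1)$. By \eqref{empty}, $\Lambda^*$ has such a basis.

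The map $v\mapsto(\ip v{w_j},\ip v{w_{j+1}})$ takes $\Lambda^*$ onto $\Z^2$, by Lemma \ref{geom}(4). Its matrix in this basis has bounded integer entries. There are only finitely many such matrices, so the map has an integral right inverse of norm $O(1)$. Reduce $(0,N)$ modulo the basis, then correct it using this right inverse. We get $\ell=(z,n)\in(0,N)+\Lambda^*$ of norm $O(1)$ such that $|\ip\ell{w_m}|\le1/2$ for $m=j,j+1$. This gives the first two assertions of \eqref{short}.

Since $\ip\ell{w_m}\equiv Nh_m\pmod1$, the inequality $|\ip\ell{w_m}|\le1/2$ implies $|\ip\ell{w_m}|=\theta_m$. Suppose that it holds for $m$ and $m+1$, where $i<m\le j$. By Lemma \ref{geom}(4), $w_{m-1}=\pm w_{m+1}+\beta w_m$, and comparing heights gives $|\beta|\le2h_{m-1}/h_m$. As $m$ is not active, \eqref{theta} yields
$$|\ip\ell{w_{m-1}}|\le\theta_{m+1}+2\frac{h_{m-1}}{h_m}\theta_m\lesssim ND(c_{m+1}+c_m)\le\varepsilon_0.$$
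Choose $\varepsilon_0$ so that the left side is at most $1/2$. By downward induction, $|\ip z{k_i}+nh_i|=\theta_i$. Thus $|n|h_i\le\theta_i+O(K_i/K_{j+1})$. Together with \eqref{theta} and $K_{j+1}h_i\geq D_j$, this proves \eqref{short}.

\emph{Step 2: the cost of the shift $z$.} Let $U$ be the trigonometric polynomial of mean zero with $U(x)-U(x-\alpha)=g(x)$. Then
$$N\int g\,d\mu_N=U(N\alpha)-U(0).$$
We bound $\nabla U$ by the usual argument for Bohr's inequality. By \eqref{sample} and Lemma \ref{geom}(2),
$$|\nabla U(x)-\nabla U(x-m\alpha)|\lesssim(|m|+1/h_j)\|\nabla g\|_{L^1}.$$
Indeed, the left side is at most a sum of $|m|$ consecutive values of $|\nabla g|\lesssim|\nabla g|*G_{K_{j+1}}$ along an orbit. Average this over $m\in\Z$ with the weights $h_j\varphi(h_jm)$. By Poisson summation the weights add up to $1$. They also annihilate $\nabla U(x-m\alpha)$, because every frequency of $U$ has $\|\ip k\alpha\|\geq h_j$. Hence $\|\nabla U\|_{L^\infty}\lesssim\|\nabla g\|_{L^1}/h_j$, and
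$$|U(N\alpha)-U(n\alpha)|\le|z|\,\|\nabla U\|_{L^\infty}\lesssim\|\nabla g\|_{L^1}/D.$$

\emph{Step 3: the shorter orbit.} By \eqref{short}, $|U(n\alpha)-U(0)|$ is at most $O(1)$ sums $\sum_{m\in I}|g(m\alpha)|$ over intervals of length $M\le\min(|n|,1/h_i)$. Each is $\lesssim\int|g|\sigma$, where
$$\sigma(x)=\sum_{m\in I}G_{K_{j+1}}(x-m\alpha).$$
Let $K_i\le K\le K_{j+1}$. The box $\cB(K,1/M)$ contains the primitive vector $w_i$. If its rank is $1$, then $\cN(K,1/M)\le3K/K_i$. Otherwise, Lemma \ref{geom}(2,3) gives $\cN(K,1/M)\lesssim K/(MD)$. In both cases, \eqref{sample} and \eqref{short} show that
$$\sum_{m\in I}G_K(x-m\alpha)\lesssim K\Big(\frac M{K_i}+\frac1D\Big)\lesssim KNA_b.$$
Convolving with $G_{K_{j+1}}$, we get $\sigma*G_K\lesssim KNA_b$. So a ball of radius $r=1/K$ has $\sigma$-mass $\lesssim NA_br^{d-1}$. The same holds for $r<1/K_{j+1}$, since $\sigma\lesssim K_{j+1}NA_b$.

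We now use the theorem of Meyers and Ziemer \cite{MZ}: if a positive measure $\sigma$ on $\R^d$ gives mass at most $Ar^{d-1}$ to every ball of radius $r$, for all $r$, then $\int|f|\,d\sigma\lesssim A\|\nabla f\|_{L^1}$ for $f\in C_c^\infty$. (For $d=1$ this is trivial.) Our $\sigma$, restricted to any ball of radius $1/K_i$, satisfies the hypothesis with $A\lesssim NA_b$. A partition of unity at scale $1/K_i$ therefore gives
$$\int|g|\sigma\lesssim NA_b\big(\|\nabla g\|_{L^1}+K_i\|g\|_{L^1}\big).$$
Adding the bound from Step 2 finishes the proof.
\end{proof}

\subsection{Upper Bounds: Proof of Theorem \ref{main}}\label{upper}
Put $\nu=\mu_N*\varrho_{1/R}$. Then $W_\infty(\mu_N,\nu)\le1/R$. Also $\nu\lesssim\mu_N*G_R\lesssim1$, by \eqref{sample} and Lemma \ref{geom}(2). Let $P_K$ be the Fourier multiplier $\chi(k/K)$, where $\chi$ is smooth and even, equals $1$ for $|\xi|\le1/2$, and vanishes for $|\xi|\geq1$. The operators $P_K$ are uniformly bounded on $L^1$ and $L^\infty$, and $\|f-P_Kf\|_{L^1}\lesssim\|\nabla f\|_{L^1}/K$. Since $K_1=1$ and $K_J=R$,
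$$\nu-1=\nu_*+\sum_b\nu_b,\qquad\nu_*=\nu-P_R\nu,\qquad\nu_{[i,j]}=(P_{K_{j+1}}-P_{K_i})\nu.$$
Lemma \ref{block}, applied to $g=\varrho_{1/R}*(P_{K_{j+1}}-P_{K_i})f$, gives $|\int f\nu_b|\lesssim A_b\|\nabla f\|_{L^1}$. The bound $\nu\lesssim1$ gives $|\int f\nu_*|\lesssim\|\nabla f\|_{L^1}/R$. By Hahn--Banach there are real vector fields with
$$\nu_b=\dv F_b,\quad\|F_b\|_{L^\infty}\lesssim A_b,\qquad\nu_*=\dv F_*,\quad\|F_*\|_{L^\infty}\lesssim1/R.$$
After applying $P_{2K_{j+1}}-P_{K_i/2}$, we may assume that $F_b$ has spectrum in $K_i/4<|k|<2K_{j+1}$. Put $F=F_*+\sum_bF_b$. Lemma \ref{transport}(2) and \eqref{Ab} now give $W_\infty\lesssim\|c\|_1$.

For finite $p$, number the blocks in order and sort them into residue classes modulo a large $L=L(d)$. By Lemma \ref{geom}(1), the lowest frequency of each $F_b$ exceeds the sum of the highest frequencies of its predecessors in the class. Thus any product of components of distinct fields in one class has mean zero. Following Azuma \cite{az}, we use $e^{ty}\le\cosh(tA)+(y/A)\sinh(tA)$ for $|y|\le A$ and expand the product. Each component $Y$ of the sum over a class then satisfies $\int e^{tY}\le\exp(Ct^2\sum A_b^2)$ for all real $t$. Therefore
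\begin{equation}\label{Fp}
\|F\|_{L^p}\lesssim\sqrt p\,\|c\|_2.
\end{equation}
To apply Lemma \ref{transport}(1), we need a lower bound on the density. We have
$$\|\nu_b*\varrho_r\|_{L^\infty}\lesssim A_b\min\Big\{K_{j+1},\ \frac1r,\ \frac1{r^2K_i}\Big\}.$$
The first bound is Bernstein's inequality, the second comes from $\|\nabla\varrho_r\|_{L^1}\lesssim1/r$, and the third from $P_{K_i/4}F_b=0$. Sum over $b$ using Lemma \ref{geom}(1), and add $|\nu_**\varrho_r|\lesssim1/(Rr)$. This gives $|\nu*\varrho_r-1|\lesssim\|c\|_\infty/r$. Taking $r=C\|c\|_\infty$, we obtain $W_p\lesssim\sqrt p\,\|c\|_2$. \qed

The construction of $F$ works equally well if $\varrho$ is a Gaussian. It then shows that
$$R^{-2}+\sum_{k\neq0}e^{-|k|^2/R^2}\frac{|\widehat{\mu_N}(k)|^2}{|k|^2}\lesssim\|c\|_2^2,$$
which gives the second consequence listed after Theorem \ref{main}.

\subsection{Lower Bounds: Proof of Theorem \ref{main}}
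\emph{The case $p=1$.} The operator $\mathcal T=\nabla\Delta^{-1}\dv$ is bounded on $L^4(\T^d)$ and is of weak type $(1,1)$, by Calder\'on--Zygmund theory. Let $u=\nabla\Delta^{-1}(\nu-1)=\mathcal TF$. Since $|\widehat\nu(k_j)|\geq|\widehat{\mu_N}(k_j)|/2$, Parseval's identity and \eqref{Fp} give
$$\|c\|_2\lesssim\|u\|_{L^2}\le\|u\|_{L^4}\lesssim\|c\|_2.$$
By the Paley--Zygmund inequality, $|u|\gtrsim\|c\|_2$ on a set of measure $\gtrsim1$. On the other hand, integrating along the segments of an optimal coupling produces a vector measure $E$ of mass at most $W_1$ with $\dv E=\mu_N-dx$. Then $u=\mathcal T(E*\varrho_{1/R})$, and the weak type bound gives $\|c\|_2\lesssim W_1$.

\emph{One run.} We next show that every run satisfies
\begin{equation}\label{onerun}
\sum_{m=s}^tc_m\lesssim W_\infty.
\end{equation}
We use Riesz products, as Hal\'asz \cite{hal} did for the discrepancy. Let $L$ be large; the implied constants below do not depend on $L$ until it is fixed. Let $I$ consist of the indices in $[s+L,t]$ from one residue class modulo $L$, and put
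$$\Psi(x)=\prod_{m\in I}\big(1+\cos(2\pi\ip{k_m}x+\phi_m)\big).$$
By Lemma \ref{geom}(1,4), both $K_m/K_{m'}$ and $h_{m'}/h_m$ are $\lesssim\lambda^{m'-m}$ for $s\le m\le m'\le t$. So $\Psi\geq0$ has mean $1$, and each of its nonzero frequencies comes from a unique sum $w=(k,\eta)=\sum\epsilon_mw_m$ with $\epsilon_m\in\{0,\pm1\}$. If $i$ and $j$ are the smallest and largest indices that occur, then
$$|k|\asymp K_j,\qquad|\eta|\asymp h_i,\qquad|\eta|\le h_s.$$
The sum of $|\widehat\Psi(k)|$ over the frequencies with given $i,j$ is at most $2^{(j-i)/L}$.

Let $\xi=V_s/|V_s|$. Since $w\in\Pi_s$, the vector $h_sk-\eta k_s$ is parallel to $\xi$. So the component of $k$ orthogonal to $\xi$ has length at most $K_s\lesssim\lambda^{j-s}K_j$, and $|\ip k\xi|\asymp K_j$. Define
$$f(x)=\sum_{k\neq0}\frac{\widehat\Psi(k)}{2\pi i\ip k\xi}e^{2\pi i\ip kx}.$$
Then $\partial_\xi f=\Psi-1$, and the derivatives orthogonal to $\xi$ are $\lesssim\sum_{j\geq s}2^{(j-s)/L}\lambda^{j-s}\lesssim1$. Thus $\|\nabla f\|_{L^1}\lesssim1$. Convolution does not increase $W_\infty$, so Lemma \ref{transport}(3) gives $|\int f(\nu-1)|\lesssim W_\infty$.

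With suitable phases $\phi_m$, the frequencies $\pm k_m$ contribute at least $\sum_{m\in I}c_m/(4\pi)$ to this integral. For a frequency with $i<j$, subadditivity of $\theta$ and \eqref{theta} give
$$\frac{|\widehat\nu(k)|}{|\ip k\xi|}\lesssim\sum_{m\in I\cap[i,j]}c_m\frac{K_mh_m}{K_jh_i}\lesssim\lambda^{j-i}\sum_{m\in I\cap[i,j]}c_m.$$
Together these frequencies contribute
$$\lesssim\sum_{m\in I}c_m\sum_{l\geq1}(l+1)(2\lambda^L)^l\lesssim\lambda^L\sum_{m\in I}c_m.$$
Fixing $L=L(d)$ large, we get $\sum_{m\in I}c_m\lesssim W_\infty$. Add over the residue classes, and use $c_m\lesssim W_1$ for the first $L$ indices. This proves \eqref{onerun}.

\emph{Few runs matter.} Put $y_m=\log(R/K_m)$. Since $c_m\lesssim K_{m+1}/(NK_mD)$, Lemma \ref{geom}(1,5) shows that a run with $t\le J-2$ satisfies
$$\sum_{m=s}^tc_m\lesssim\frac{K_{t+1}}{NK_sD}\lesssim\frac{K_{t+2}^2}{K_sR^2}=\frac{e^{y_s-2y_{t+2}}}R.$$
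If $y_{t+2}\geq\frac34y_s$, this is at most $R^{-1}(K_s/R)^{1/2}$. All such runs together contribute $O(1/R)$. If $y_{t+2}<\frac34y_s$, then the next run but one, if any, starts at an index $s'$ with $y_{s'}<\frac34y_s$. We have $y_s\le\log R$, and only $O(1)$ indices have $y_s\le1$. So there are $O(\log\log(10N))$ runs of this second kind. Apply \eqref{onerun} to them and to the last run, and use $c_J\asymp1/R\lesssim W_1$. \qed

\subsection{Diophantine Conditions: Proof of Theorems \ref{bad} and \ref{metric}}\label{dio}
The lower bound in \eqref{avg} follows from $c_J\asymp1/R_N$. For the upper bound, note that $R_n\le K_j$ whenever $n\le1/(2h_j)$. Hence
$$NK_jc_j\le\min\{N,1/(2h_j)\}\le2\,\#\{n\le N:R_n\le K_j\}.$$
Divide by $K_j$ and sum over $j$ using Lemma \ref{geom}(1). This gives $N\|c\|_1\lesssim\sum_{n\le N}1/R_n$ and proves \eqref{avg}.

For $\omega>1$, \eqref{avg} shows that $N^{1/\omega}W_p$ is bounded if and only if $R_N\gtrsim_{\alpha,\omega}N^{1/\omega}$. By the definition of $R_N$, this is equivalent to $\inf_{k\neq0}|k|^\omega\|\ip k\alpha\|>0$. Theorem \ref{bad} follows.

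We turn to Theorem \ref{metric}. A union bound gives $|\{\alpha\in\T^d:R_n\le K\}|\lesssim K^d/n$. Since $d\geq2$, this implies $\int R_n^{-1}d\alpha\lesssim n^{-1/d}$, and \eqref{avg} yields the bound on the mean.

Suppose that the series converges. The Borel--Cantelli lemma along powers of $2$, together with monotonicity, gives $1/R_n\lesssim_{\alpha,g}(g(n)/n)^{1/d}$ for almost every $\alpha$. Now apply \eqref{avg}.

Suppose that the series diverges. Let $0<\varepsilon\le1/2$ and $\psi(q)=\varepsilon q^{-d}/g(q^{d+1})$. Then $\psi$ is decreasing and $\sum q^{d-1}\psi(q)=\infty$. By the Khintchine--Groshev theorem \cite{spr}, for almost every $\alpha$ there are infinitely many $k$ with $\|\ip k\alpha\|\le\psi(|k|)$. By Borel--Cantelli, all but finitely many of them have $\|\ip k\alpha\|>|k|^{-d-1}$. For such a $k$, put $N=\lfloor1/(2\psi(|k|))\rfloor$. Then $N\le|k|^{d+1}$, so $N\geq|k|^dg(N)/(4\varepsilon)$. Consequently
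$$W_1\gtrsim\frac1{R_N}\geq\frac1{|k|}\geq\Big(\frac{g(N)}{4\varepsilon N}\Big)^{1/d}.$$
Let $\varepsilon\to0$ along a sequence. \qed

\subsection{Numerical Integration: Proof of Theorem \ref{integ}}
We follow the argument of \cite[\S4.2]{steinKR}, with an extra step at the boundary. By Theorem \ref{bad}, $W_\infty\le r:=C_\alpha N^{-1/d}$ with $C_\alpha\geq1$. So there are functions $\rho_n\geq0$ with $\sum\rho_n=1$ and $\int\rho_n=1/N$, where $\rho_n$ is supported within toral distance $r$ of $x_n$. Replace $r$ by $1$ if it is larger; the support condition still holds in each coordinate. The boxes $Q_n=[0,1]^d\cap(x_n+[-r,r]^d)$ have volume at least $1/N$. Comparing masses shows that they overlap $O_\alpha(1)$ times. Integration along rays gives
$$E_n:=\int_{Q_n}|f-f(x_n)|\lesssim r^d\int_{Q_n}\frac{|\nabla f(y)|}{|y-x_n|^{d-1}}\,dy.$$
We may assume that $\int f=0$. If $x_n$ is further than $r$ from the boundary of the cube, then $|f(x_n)/N-\int f\rho_n|\le E_n$. Otherwise this difference is at most $E_n+\int_{Q_n}|f|+\int|f|\rho_n$. The additional integrals only involve points within $2r$ of the boundary. By the trace and Poincar\'e inequalities, their sum is $\lesssim_\alpha r\|\nabla f\|_{L^1}\lesssim r\|\nabla f\|_{L^{d,1}}$.

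By bounded overlap, the function $\sum_n1_{Q_n}(y)|y-x_n|^{1-d}$ has $L^{d/(d-1),\infty}$ norm $\lesssim_\alpha N^{(d-1)/d}$. H\"older's inequality in Lorentz spaces gives $\sum E_n\lesssim_\alpha N^{-1/d}\|\nabla f\|_{L^{d,1}}$. The second inequality of the theorem is the interpolation bound in \cite[\S3.4]{BS}. \qed

\subsection{Two Examples: Proof of Theorem \ref{examples}}
Let $\gamma=(1+\sqrt5)/2$.

\emph{Part (a).} For an integer $m\geq2$, put
$$M=m^{d-1},\qquad N=m^d,\qquad\alpha=(\gamma,1,m,\dots,m^{d-2})/M.$$
For $0<|k|<m$ we have $\|\ip k\alpha\|\gtrsim1/(M|k|)$. If the first coordinate of $k$ is nonzero, this holds because $\gamma$ is badly approximable. Otherwise $M\ip k\alpha$ is an integer not divisible by $M$. Thus all $c_j$ are $O(1/m)$, so $\|c\|_2\lesssim\sqrt{\log m}/m$ and $\|c\|_1\lesssim(\log m)/m$.

After a translation, the points are $n\alpha$ with $n=Ml+i$, $0\le l<m$ and $0\le i<M$. If $x,y\in[0,1)$ are the first two coordinates of such a point, then $x-\gamma y\equiv l\gamma\pmod1$. By Schmidt's theorem \cite{sch}, for infinitely many $m$ there is an arc $I$ that contains at least $m|I|+c\log m$ of the points $l\gamma$, with $c>0$ absolute. The $r$-neighborhood of the set $\{x-\gamma y\in I\}$ has volume at most $|I|+O(r)$. Hence $W_\infty\gtrsim(\log m)/m$. Theorem \ref{main} and $\|c\|_1\lesssim\sqrt{\log m}\,\|c\|_2$ complete the proof.

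\emph{Part (b).} Fix a large integer $Q$ and put $Y=Q^4$. We construct $\alpha$ and $N$ with $W_\infty\lesssim\|c\|_1/Q$. The symbols $o(1)$ and $\sim$ refer to a parameter $T\to\infty$ with $Q$ fixed. The Fibonacci-type scales below are reminiscent of Roy \cite{roy}, and the correction in Step 3 is modeled on games like that of Kohn and Serfaty \cite{KS}.

\emph{Step 1: the vector $\alpha$.} Put
$$t_j=\gamma^{-j}=t_{j+1}+t_{j+2},\qquad L_j=T^{1-t_j},\qquad\xi_j=\big(\cos\tfrac{\pi j}Q,\sin\tfrac{\pi j}Q\big).$$
Let $q_0=(1,0)$. For $j=1,2$, choose $q_j=L_j(\xi_j+o(1))\in\Z^2$ so that the two second coordinates are distinct primes. These three vectors generate $\Z^2$, so they lift to a basis $\tilde q_j=(q_j,l_j)$ of $\Z^3$. Continue by
$$\tilde q_{j+3}=\tilde q_j-\Big\lfloor\frac{L_{j+3}}{L_{j+1}}\Big\rfloor\tilde q_{j+1}+\Big\lfloor2\cos\Big(\frac\pi Q\Big)\frac{L_{j+3}}{L_{j+2}}\Big\rfloor\tilde q_{j+2}.$$
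By induction, $q_j=L_j(\xi_j+o(1))$ for $j\le Y+3$. Put $\eta_j=\ip{q_j}\alpha-l_j$ and define $\alpha$ by $\eta_{Y+2}=\eta_{Y+3}=0$. Any three consecutive vectors $v_j=(q_j,\eta_j)$ form a basis of $\Lambda$, which has covolume $1$. We claim that
$$|\eta_j|\sim\frac\kappa{L_j}\quad(0\le j\le Y+1),\qquad\mbox{where }\kappa=\frac1{T\sin(\pi/Q)}.$$
For $j=Y+1$ this follows from $|\eta_{Y+1}\det(q_{Y+2},q_{Y+3})|=1$ and $L_{j+1}L_{j+2}=TL_j$. For smaller $j$, run the recurrence backwards: the term with $\eta_{j+1}$ dominates, and $L_{j+3}/L_{j+1}=L_{j+1}/L_j$.

Let $0\le j\le Y$ and $w=(k,\eta)\in\Lambda\setminus\Z v_j$. Then
$$|\eta|L_j+|k||\eta_j|\gtrsim|\eta_j|L_{j+1}.$$
Indeed, if $w$ lies in the span of $v_j,v_{j+1}$, then $\eta_jk-\eta q_j$ is a nonzero integer multiple of $\eta_jq_{j+1}-\eta_{j+1}q_j$. Otherwise $|\det(w,v_j,v_{j+1})|\geq1$, so the left side is $\gtrsim1/L_{j+1}$, and $|\eta_j|L_{j+1}^2=o(1)$. Hence, for a small absolute $\varepsilon>0$,
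\begin{equation}\label{sep}
w\notin\Z v_j,\quad|k|\le2\varepsilon L_{j+1}\qquad\Longrightarrow\qquad|\eta|\gtrsim H_j:=\kappa L_{j+1}/L_j^2.
\end{equation}
As $|\eta_j|=o(H_j)$, the vectors $q_1,\dots,q_Y$ are, up to sign, best approximations of $\alpha$.

Fix $y$ with $t_{Y+1}<y<t_Y$. For $N\in[T^{2-y},2T^{2-y}]$ and $j\le Y$, we have $\eta_j\to0$ and $N|\eta_j|\to\infty$. So the mean of $\|N\eta_j\|$ over this range tends to $1/4$, and we can choose $N$ with $\sum_{j=1}^Y\|N\eta_j\|\geq Y/5$. Put $A=1/(N\kappa)$. By \eqref{theta},
$$\|c\|_1\gtrsim AQ^4.$$

\emph{Step 2: the main terms.} Let $\sigma=\mu_N*\varrho_A$ and expand $\nabla\Delta^{-1}(\sigma-1)$ in a Fourier series. Since $AL_{Y+1}$ grows like a power of $T$, the frequencies $|k|>\varepsilon L_{Y+1}$ contribute $o(A)$.

Consider the range $\varepsilon L_j<|k|\le\varepsilon L_{j+1}$, where $0\le j\le Y$, and first the frequencies in it that are not multiples of $q_j$. By \eqref{sep}, their heights are $\gtrsim H_j$ in modulus. Applying \eqref{sep} to differences shows that an interval of length $H_j$ contains the heights of only $O(K/L_j)$ of those with $|k|\asymp K$. The sum of $1/(N|k||\eta|)$ over these frequencies is therefore
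$$\lesssim\frac{(\log T)^2}{NL_jH_j}=A(\log T)^2\frac{L_j}{L_{j+1}}=o(A).$$
A multiple $mq_j$ in this range has $m\eta_j=o(1)$, so its coefficient is $O(A/m^2)$. Discarding the terms with $j=0$ or $|m|>Y$ costs $O(A)$ in total. Writing $e_j=q_j/|q_j|$, we arrive at
$$\sigma-1=A\dv\Big(\sum_{j=1}^Yp_j(\ip{q_j}x)\,e_j+O(1)\Big).$$
Here the $p_j$ are real trigonometric polynomials of mean zero and degree at most $Y$, with $|p_j|\lesssim1$.

\emph{Step 3: a divergence-free correction.} Let $X_0=0$ and define vector fields
$$X_j=X_{j-1}+p_j(\ip{q_j}x)\big(e_j+g_j(X_{j-1})e_j^\perp\big),\qquad g_j(X)=-\frac{\ip X{e_j}\ip X{e_j^\perp}}{\ip X{e_j^\perp}^2+(1+|X|^2)/Q^2}.$$
We have $|g_j|\le Q$ and, by induction, $|\nabla X_j|\lesssim_QL_j$. Let $\tilde p_j$ be the primitive of $p_j$ with mean zero. The added term $p_jg_j(X_{j-1})e_j^\perp$ differs by $O_Q(L_{j-1}/L_j)=o(1)$ from the divergence-free field
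$$|q_j|^{-1}\nabla^\perp\big(g_j(X_{j-1})\,\tilde p_j(\ip{q_j}x)\big).$$
Hence $\sigma-1=A\dv(X_Y+O(1))$.

It remains to bound $X_Y$ at a fixed point $x$. Each step has length $O(Q)$. If $|X_{j-1}|\geq1$ and $\beta_j$ is the angle between $X_{j-1}$ and $e_j$, the choice of $g_j$ gives
$$|X_j|-|X_{j-1}|\le\frac C{1+Q^2\sin^2\beta_j}+\frac{CQ^2}{|X_{j-1}|}.$$
Consider $Q$ consecutive steps starting from $|X|\geq Q^3$. The point moves by $O(Q^2)$, so its direction changes by $O(1/Q)$. The angles $\beta_j$ are therefore within $O(1/Q)$ of $Q$ equally spaced angles modulo $\pi$, and $|X|$ increases by $O(1)$ in total. There are $Q^3$ such cycles, so $|X_Y|\lesssim Q^3$. By Lemma \ref{transport}(2),
$$W_\infty\lesssim AQ^3\lesssim\|c\|_1/Q.$$
Since $Q$ is arbitrary, this proves (b). \qed

\end{document}
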